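\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}

\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Rp}{\mathbb R_{>0}}
\newcommand{\CB}{\mathcal B}
\newcommand{\CP}{\mathcal P}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\bJ}{\mathbf J}
\newcommand{\ZJ}{\CZ^{\bJ}}
\newcommand{\oZ}{\mathring{\CZ}}
\newcommand{\oZJ}{\mathring{\CZ}^{\bJ}}
\newcommand{\tG}{\tilde G}
\newcommand{\tB}{\tilde B}
\newcommand{\tP}{\tilde P}
\newcommand{\tU}{\tilde U}
\newcommand{\tW}{\tilde W}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}
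\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of twisted products]{Regularity of totally nonnegative twisted products of partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the totally nonnegative part of the twisted product of any number of partial flag varieties of a symmetrizable Kac-Moody group is a regular CW complex. The closure of each cell is semialgebraically homeomorphic to a closed ball, and its face poset is shellable.

For full flag varieties, Bao and He had shown that these closures are topological manifolds with boundary, and had obtained regularity for two factors and for braid varieties. Our argument does not use the Poincar\'e conjecture. For a single factor it gives a semialgebraic form of the regularity theorem for $(G/P)_{\ge 0}$.
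\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flag varieties}
Let $G$ be a symmetrizable Kac-Moody group, split over $\BR$, with opposite Borel subgroups $B^\pm=TU^\pm$, Weyl group $W$, and simple roots indexed by $I$. For $J\subset I$, Lusztig's totally nonnegative part of $\CP_J=G/P_J^+$ is the closure of the image of the monoid $U^-_{\ge 0}$ (see \cite{Lu94}). Its structure is described by three results.
\begin{enumerate}
\item It is a union of cells, and the closure of a cell is a union of cells (see \cite{Ri99, Ri06, BH24}).
\item The face poset of each closed cell is shellable (see \cite{Wi07, BH21b}).
\item Each closed cell is homeomorphic to a closed ball (see \cite{GKL, BH24}).
\end{enumerate}
The proofs of (3) rest on (2) and on the generalized Poincar\'e conjecture.

In \cite{BH22}, Bao and He studied the twisted product $\CZ=G\times^{B^+}\cdots\times^{B^+}G/B^+$ of $n$ full flag varieties. Their main theorem gives (1) with explicit parameters, and a duality when $G$ is reductive. In place of (3), it says that each closed cell is a topological manifold with boundary. They reduced (3) to (2), and proved (2) for $n=2$ and for braid varieties. He and Xie have since proved regularity for $G/B^+\times G/B^-$ in the Kac-Moody case \cite{HX1} and for the wonderful compactification \cite{HX2}. To our knowledge, (2) and (3) have remained open for $\CZ$ with $n\ge 3$, and products of several partial flag varieties have not been treated.

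\subsection{Main result}\label{sec:main}
Fix $n\ge 1$ and a sequence $\bJ=(J_1,\dots,J_n)$ of subsets of $I$. We consider
\[
\ZJ=G\times^{P^+_{J_1}}G\times^{P^+_{J_2}}\cdots\times^{P^+_{J_{n-1}}}G/P^+_{J_n}\cong \CP_{J_1}\times\cdots\times\CP_{J_n},
\]
where the isomorphism is given by partial products. When all $J_l$ are empty, this is $\CZ$. Let $p:\CZ\to\ZJ$ be the projection. We define $\ZJ_{\ge 0}$ to be the Hausdorff closure of
\begin{equation}\label{eq:gen}
\{(h_1P^+_{J_1},\,h_1h_2P^+_{J_2},\dots,\,h_1\cdots h_nP^+_{J_n});\ h_1,\dots,h_n\in U^-_{\ge 0}\}.
\end{equation}

For $v\in W$ and $\ul w\in W^n$, the stratum $\oZ_{v,\ul w}$ of \cite{BH22} consists of the sequences $(g_1B^+,\dots,g_nB^+)$ with $g_{l-1}\i g_l\in B^+\dot w_lB^+$ for all $l$ and $g_n\in B^-\dot vB^+$, where $g_0=1$. Let $W^J$ be the set of minimal representatives of $W/W_J$, let $W^{\bJ}=\prod_l W^{J_l}$, and let $\ast$ be the Demazure product. Set
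\[
Q^{\bJ}=\{(v,\ul w)\in W\times W^{\bJ};\ v\le w_1\ast\cdots\ast w_n\},\qquad d(v,\ul w)=\sum_l\ell(w_l)-\ell(v).
\]
We write $(v',\ul w')\le (v,\ul w)$ if there are $u_l\in W_{J_l}$ such that, with $u_0=e$,
\begin{equation}\label{eq:order}
u_{l-1}\i w'_lu_l\le w_l\quad (1\le l\le n),\qquad v\le v'u_n.
\end{equation}
The varieties $\oZJ_q=p(\oZ_q)$, for $q\in Q^{\bJ}$, partition $\ZJ$. Put $\ZJ_{q,>0}=\oZJ_q\cap\ZJ_{\ge 0}$, and denote its closure by $\ZJ_{q,\ge 0}$.

\begin{theorem}[Theorems \ref{thm:cells}, \ref{thm:regular} and \ref{thm:shell}]\label{thm:main}
Let $G$, $n$ and $\bJ$ be arbitrary, and let $q\in Q^{\bJ}$.

(1) $\ZJ_{q,>0}$ is a connected component of $\oZJ_q(\BR)$, and $\ZJ_{q,\ge 0}=\bigsqcup_{q'\le q}\ZJ_{q',>0}$.

(2) There is a semialgebraic homeomorphism from a closed ball of dimension $d(q)$ onto $\ZJ_{q,\ge 0}$ that maps the open ball onto $\ZJ_{q,>0}$. Thus $\ZJ_{\ge 0}$ is a regular CW complex.

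(3) There is a homeomorphism from the order complex of $Q^{\bJ}$ onto $\ZJ_{\ge 0}$ that, for every $q$, maps the order complex of $\{q';\, q'\le q\}$ semialgebraically onto $\ZJ_{q,\ge 0}$.

(4) The interval $[\hat 0,q]$ of $Q^{\bJ}\sqcup\{\hat 0\}$ is graded, thin and CL-shellable.
\end{theorem}

If $G$ is reductive, then $Q^{\bJ}$ has a largest element, so $\ZJ_{\ge 0}$ is itself a closed ball. If $G$ is of infinite type, the theorem does not cover factors of the form $G/B^-$, which are the subject of \cite{HX1}.

\subsection{Special case: full flag varieties}
When all $J_l$ are empty, \eqref{eq:order} is the order used in \cite{BH22}. We obtain the following strengthening of \cite[Theorem 1\,(3)]{BH22}, which contains their regularity theorems for braid varieties and double flag varieties.

\begin{theorem}
For every $n$ and every $v\le w_1\ast\cdots\ast w_n$, the space $\CZ_{v,\ul w,\ge 0}$ is a regular CW complex with shellable face poset, and is semialgebraically homeomorphic to a closed ball.
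\end{theorem}

\begin{example}
For $G=SL_2$, the space $\CZ_{\ge 0}$ is the simplex $0\le a_1\le\cdots\le a_n\le\infty$ in $(\BP^1)^n$, and its cells are the open faces.
\end{example}

\subsection{Special case: one factor}
For $n=1$, the strata are the projected Richardson varieties. The regularity theorems of \cite{GKL, BH24} show that the closed cells of $\CP_{J,\ge 0}$ are topological balls. Theorem \ref{thm:main} shows that every semialgebraic triangulation of such a cell is a piecewise linear (PL) ball.

\subsection{Our strategy}
We use a variant of the thickening of \cite{BH22}. We add one vertex $\infty_l$ to the Dynkin diagram for each factor, and join it to $i\in I$ only when $i\notin J_l$. The multicone over $\ZJ_{\ge 0}$ then becomes a union of totally positive \emph{twisted} Richardson cells of the larger group, in the sense of \cite{BH24}. Twisted Bruhat orders and enlarged diagrams were combined for related purposes in \cite{CD, BH21b, BH24, HX1}.

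Regularity is proved by an induction on links, as in \cite{FS, GKL, BH24}, but we carry it out in the semialgebraic category. There the Hauptvermutung of Shiota and Yokoi \cite{SY} replaces both shellability and the Poincar\'e conjecture.

For shellability, \cite{Wi07} and \cite{BH22} use a single reflection order. We use a different reflection order at each vertex of the complex, chosen so that it records which edges at that vertex go down for a fixed height function. This is modeled on the shellings of polytopes that come from linear programming. A CL-labeling of another augmented face poset appears in \cite{HX2}.

\section{Flag varieties and their totally nonnegative parts}

\subsection{Kac-Moody groups}\label{sec:KM}
All Kac-Moody groups are minimal, symmetrizable and split over $\BR$, with a fixed pinning $(T,B^+,B^-,x_i,y_i;\, i\in I)$. Varieties are identified with their complex points. Flag varieties carry the ind-variety structure of \cite{Kum}. A subset is closed in the Hausdorff topology if its intersection with each Schubert variety is closed.

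For a reduced word $w=s_{i_1}\cdots s_{i_k}$, let $U^-_{w,>0}=y_{i_1}(\Rp)\cdots y_{i_k}(\Rp)$. This set does not depend on the word, it lies in $B^+\dot wB^+$, and $U^-_{\ge 0}=\bigsqcup_w U^-_{w,>0}$. By \cite[Theorem 4.10]{BH21a} and \cite[Proposition 5.2]{BH24}:

(a) {\it $U^-_{w,>0}B^+/B^+$ is a connected component of the set of real points of the variety $(B^+\dot wB^+\cap B^-B^+)/B^+$.}

We also recall that $v\le w_1\ast\cdots\ast w_n$ if and only if $v=c_1\cdots c_n$ for some $c_l\le w_l$ with $\ell(v)=\sum_l\ell(c_l)$.

\subsection{Twisted products}\label{sec:twistedproduct}
Let $U_w=U^+\cap\dot wU^-\dot w\i$. For $w\in W^J$, the natural maps $U_w\to B^+\dot wB^+/B^+\to B^+\dot wP_J^+/P_J^+$ are isomorphisms, and the last sets partition $\CP_J$. Applying this to one factor after another gives the following.

(a) {\it Each point of $\ZJ$ can be written uniquely as $(g_lP^+_{J_l})_l$ with $g_l=u_1\dot w_1\cdots u_l\dot w_l$, where $\ul w\in W^{\bJ}$ and $u_l\in U_{w_l}$. For fixed $\ul w$, the $u_l$ are algebraic coordinates defined over $\BR$. The point lies in $\oZJ_{v,\ul w}=p(\oZ_{v,\ul w})$ if and only if $g_n\in B^-\dot vB^+$.}

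In particular, $p:\oZ_{v,\ul w}\to\oZJ_{v,\ul w}$ is an isomorphism for $\ul w\in W^{\bJ}$. The stratum is nonempty exactly when $(v,\ul w)\in Q^{\bJ}$; this will also follow from Proposition \ref{prop:thick}.

If every component of the point lies in a Schubert cell of dimension at most $r$, then $\ell(w_l)\le r+\sum_{k<l}\ell(w_k)$ for all $l$. Hence:

(b) {\it A product of Schubert varieties in $\ZJ$ meets only finitely many strata.}

\subsection{The twisted Bruhat order}\label{sec:order}
In the rest of this section, $\tG$ is any Kac-Moody group whose simple roots are indexed by a set $\tilde I\supset I$, and $G$ is its standard Levi subgroup of type $I$. We choose the root datum of $\tG$ so that fundamental weights and fundamental coweights exist. In particular, the simple roots are linearly independent, and so are the simple coroots. Objects attached to $\tG$ carry a tilde, except for the common torus $T$. The sets of real roots are $\Phi\subset\tilde\Phi$.

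Write $z\in\tW$ as $z=ab$ with $a\in\tW^I$ and $b\in W$, and put $\ell^I(z)=\ell(a)-\ell(b)$. The twisted Bruhat order is defined by
\begin{equation}\label{eq:twisted}
a'b'\preceq ab\iff a'u\le a\text{ and }b\le u\i b'\text{ for some }u\in W.
\end{equation}
This is the order of \cite[\S3.1]{BH24}, transported by $z\mapsto z\i$. It is one of Dyer's twisted orders \cite{Dy92}; see \cite[\S2.3, \S4]{BH21b} for the comparison of the two definitions. Thus:

(a) {\it Intervals are finite and graded by $\ell^I$. The order is generated by the relations $x\prec s_\gamma x$, where $\gamma\in\tilde\Phi^+$ and $x\i\gamma\in\Phi^-\sqcup(\tilde\Phi^+-\Phi)$.}

So every cover has the form $x\lessdot s_\gamma x$ with $\gamma\in\tilde\Phi^+$. We call $\gamma$ its \emph{label}. Note that the twist is on the right and the label is on the left.

A \emph{reflection order} \cite{Dy93} is a total order on $\tilde\Phi^+$ in which any root that is a positive combination of two distinct positive roots lies between them. The following is \cite[Proposition 3.9]{Dy92}, which applies because the order is thin \cite[Proposition 2.5]{Dy92}.

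(b) {\it Fix a reflection order. Every interval has exactly one maximal chain whose labels increase from bottom to top. The label sequence of this chain is lexicographically smaller than that of any other maximal chain of the interval.}

\subsection{Twisted total positivity}\label{sec:Jpos}
Let $\tP^\pm=G\ltimes N^\pm$ be the parabolic subgroups of $\tG$ of type $I$, and let $\pi:\tP^-\to G$ be the projection. Put $D^+=B^-N^+$ and $D^-=B^+N^-$. The orbits of $D^+$ on $\tilde\CB=\tG/\tB^+$ are indexed by $\tW$, and so are those of $D^-$. For $x,z,r\in\tW$, set
\[
R_{x,z}=(D^-\dot x\i\tB^+\cap D^+\dot z\i\tB^+)/\tB^+,\qquad \Omega_r=\dot r\i\tU^-\tB^+/\tB^+ .
\]
Following \cite[\S1.4]{BH24}, let ${}^I\tilde\CB_{\ge 0}$ be the closure of
\[
\{h'\pi(h)h\i\tB^+;\ h'\in U^-_{\ge 0},\ h\in\tU^-_{\ge 0}\},
\]
and put $Y_{x,z}=R_{x,z}\cap{}^I\tilde\CB_{\ge 0}$. The next theorem is our main input. We do not use the regularity theorem of \cite{BH24}.

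\begin{thm}[{\cite[\S3.2, \S3.3, Theorems A and B]{BH24}}]\label{thm:BH}
\leavevmode

(1) $R_{x,z}\neq\emptyset$ if and only if $x\preceq z$. It meets $\Omega_r$ if and only if $x\preceq r\preceq z$.

(2) For $x\preceq z$, the set $Y_{x,z}$ is a connected component of $R_{x,z}(\BR)$ and is homeomorphic to $\BR^{\ell^I(z)-\ell^I(x)}$. Its closure is $\bigsqcup_{x\preceq x'\preceq z'\preceq z}Y_{x',z'}$.

(3) For each $r$ there is a $T$-equivariant isomorphism, defined over $\BR$,
\[
\Omega_r\cong (D^+\dot r\i\tB^+/\tB^+)\times (D^-\dot r\i\tB^+/\tB^+).
\]
Whenever $x\preceq r\preceq z$, we have $Y_{x,z}\subset\Omega_r$, and this isomorphism maps $Y_{x,z}$ onto $Y_{x,r}\times Y_{r,z}$.
\end{thm}

By (2), each $Y_{x,z}$ is stable under the identity component $T_{>0}$ of $T(\BR)$.

\subsection{Cones and links}\label{sec:cones}
The Schubert cell of $r\i$ lies in $\Omega_r$. By Theorem \ref{thm:BH}\,(1) and the finiteness of intervals, $\overline{Y_{x,z}}$ lies in a finite union of Schubert varieties. Hence it is compact, and $Y_{x,z}$ is semialgebraic. Set
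\[
C_{x,z}=\overline{Y_{x,z}}\cap\Omega_x=\bigsqcup_{x\preceq z'\preceq z}Y_{x,z'}.
\]

Let $\eta$ be a highest weight vector of a simple $\tG$-module with regular dominant highest weight. The map $\dot x\i u\tB^+\mapsto u\eta-\eta$, for $u\in\tU^-$, identifies $C_{x,z}$ with a closed subset of a finite sum of real weight spaces. The point $Y_{x,x}$ goes to $0$. Here and below, norms are Euclidean, with mutually orthogonal weight spaces.

Let $\rho^\vee$ be the sum of the fundamental coweights, and let $t\in\Rp$ act on $C_{x,z}$ through $\dot x\i\rho^\vee(t)\i\dot x\in T_{>0}$. This action is linear with positive integer weights. Let $L_{x,z}$ be the intersection of $C_{x,z}$ with the unit sphere. Then:

(a) {\it $L_{x,z}$ is compact. The map $(t,c)\mapsto t\cdot c$ is a semialgebraic homeomorphism from $\Rp\times L_{x,z}$ onto $C_{x,z}-\{0\}$, and $t\cdot c\to 0$ uniformly on $L_{x,z}$ as $t\to 0$.}

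\section{The thickening map}

\subsection{The thickening group}
Choose positive integers $d_i$ such that the matrix $(d_i\<\alpha_i^\vee,\alpha_j\>)_{i,j\in I}$ is symmetric. Let $\tilde I=I\sqcup\{\infty_1,\dots,\infty_n\}$. Write $\delta_l$ and $\sigma_l$ for the simple root and the simple reflection at $\infty_l$. We extend the Cartan matrix as follows:
\begin{itemize}
\item $\<\alpha_i^\vee,\delta_l\>=\<\delta_l^\vee,\alpha_i\>=0$ for $i\in J_l$;
\item $\<\alpha_i^\vee,\delta_l\>=-2$ and $\<\delta_l^\vee,\alpha_i\>=-2d_i$ for $i\in I-J_l$;
\item $\<\delta_k^\vee,\delta_l\>=-2$ for $k\neq l$.
\end{itemize}
The extended matrix is symmetrizable. Let $\tG$ be a corresponding group as in \S\ref{sec:order}. The spaces $\ZJ$ and $\ZJ_{\ge 0}$ depend only on the Cartan matrix of $G$ and on $\bJ$, so we may take $G$ to be the Levi subgroup of $\tG$ of type $I$. For $\gamma$ in the root lattice, $\deg_l\gamma$ denotes the coefficient of $\delta_l$.

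\subsection{The index set}
For $v\in W$ and $\ul w\in W^{\bJ}$, put
\[
a(\ul w)=w_1\sigma_1w_2\sigma_2\cdots w_n\sigma_n,\qquad \theta(v,\ul w)=a(\ul w)v\i .
\]

\begin{lem}\label{lem:normal}
For $\ul w\in W^{\bJ}$ and $b\in W$, the element $a(\ul w)b$ has length $\sum_l\ell(w_l)+n+\ell(b)$, and it determines $\ul w$ and $b$. In particular, $a(\ul w)\in\tW^I$ and $\ell^I(\theta(v,\ul w))=n+d(v,\ul w)$.
\end{lem}

\begin{proof}
Let $c\in\tW$ be an element that does not involve $\sigma_l$. Write $c=c'c''$ with $c'\in W_{J_l}$ and $c''$ minimal in $W_{J_l}c$. For $i\in I$, the root $(\sigma_lc'')\i\alpha_i$ is positive: it equals $(c'')\i\alpha_i$ if $i\in J_l$, and it has $\deg_l>0$ otherwise. So $\sigma_lc''$ is minimal in $W\sigma_lc''$. It follows that $w_l\sigma_lc=(w_lc')(\sigma_lc'')$ has length $\ell(w_l)+1+\ell(c)$. It also determines $w_lc'$ and $c''$, hence $w_l$ and $c$. The lemma follows by descending induction on $l$.
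\end{proof}

Given $c_1,\dots,c_n\in W$, put $u_0=e$ and define $w'_l\in W^{J_l}$ and $u_l\in W_{J_l}$ recursively by $u_{l-1}c_l=w'_lu_l$. Since $\sigma_l$ commutes with $W_{J_l}$,
\begin{equation}\label{eq:straighten}
c_1\sigma_1\cdots c_n\sigma_n=a(\ul w')u_n.
\end{equation}
So $\theta$ is a bijection from $W\times W^{\bJ}$ onto $\Theta=W\sigma_1W\cdots\sigma_nW$. We call $q\in Q^{\bJ}$ a \emph{vertex} if $d(q)=0$. This means that $q=(w_1\cdots w_n,\ul w)$ and the lengths add in this product.

\begin{lem}\label{lem:poset}
(1) The map $\theta$ identifies $(Q^{\bJ},\le)$ with $(\{z\in\Theta;\ e\preceq z\},\preceq)$.

(2) If $z'\preceq z\in\Theta$, then $z'\in W\sigma_{l_1}W\cdots\sigma_{l_k}W$ for some $l_1<\dots<l_k$. The set $\theta(Q^{\bJ})$ is convex in $(\tW,\preceq)$.

(3) Every element of $Q^{\bJ}$ lies above a vertex.
\end{lem}

\begin{proof}
(1) By \eqref{eq:twisted}, $e\preceq\theta(v,\ul w)$ if and only if $v\le a(\ul w)$. By the subword property, this means $v\le w_1\ast\cdots\ast w_n$.

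Next, $\theta(v',\ul w')\preceq\theta(v,\ul w)$ means that $a(\ul w')u\le a(\ul w)$ and $v\le v'u$ for some $u\in W$. The first inequality holds if and only if $a(\ul w')u=c_1\sigma_1\cdots c_n\sigma_n$ for some $c_l\le w_l$. By \eqref{eq:straighten} and Lemma \ref{lem:normal}, this equality says that $c_l=u_{l-1}\i w'_lu_l$ and $u=u_n$ for some $u_l\in W_{J_l}$. We obtain \eqref{eq:order}.

(2) The first claim follows from \eqref{eq:twisted} and the subword property. Also, if $x\preceq x'$ and $x$ involves $\sigma_l$, then so does $x'$. This gives convexity.

(3) Let $(v,\ul w)\in Q^{\bJ}$. Write $v=c_1\cdots c_n$ with $c_l\le w_l$ and $\ell(v)=\sum_l\ell(c_l)$, and define $w'_l,u_l$ as in \eqref{eq:straighten}. Then $v=v'u_n$ with $v'=w'_1\cdots w'_n$. Adding the inequalities $\ell(w'_l)+\ell(u_l)\le\ell(u_{l-1})+\ell(c_l)$ gives $\sum_l\ell(w'_l)+\ell(u_n)\le\ell(v)$. Hence $\ell(v')=\sum_l\ell(w'_l)$, and $(v',\ul w')$ is a vertex below $(v,\ul w)$.
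\end{proof}

From now on we write $Q=Q^{\bJ}$ and regard it as a subset of $\tW$ through $\theta$.

\subsection{The thickening map}
The functions $\deg_l$ grade the Lie algebra of $\tG$ by $\BZ^n$. Let $V_l$ be the component with $\deg_l=-1$ and $\deg_k=0$ for $k\ne l$. It is an integrable highest weight $G$-module, generated by the Chevalley generator $f_l$ of weight $-\delta_l$. It is therefore simple \cite[Corollary 10.4]{Kac}. The stabilizer of the line $\BC f_l$ is $P^+_{J_l}$, so $\CP_{J_l}$ embeds in $\BP(V_l)$.

The groups $U^+$ and $y_j(\BC)$, for $j\in J_l$, centralize $y_{\infty_l}(\BC)$. Hence
\[
\exp(t\Ad(g)f_l)=g\,y_{\infty_l}(t)\,g\i\in N^-\qquad (t\in\BC,\ g\in G)
\]
depends only on the vector $t\Ad(g)f_l$. For vectors $\zeta_l\in\Ad(G)\BC f_l$, we define the \emph{thickening map} by
\[
E(\zeta_1,\dots,\zeta_n)=(\exp\zeta_1\cdots\exp\zeta_n)\i\tB^+\in N^-\tB^+/\tB^+=D^-\tB^+/\tB^+ .
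\]

This map has a left inverse. Let $\eta_l$ be a highest weight vector of the fundamental $\tG$-module attached to $\infty_l$. The map $\zeta\mapsto\zeta\eta_l$ is injective on $V_l$, since $V_l$ is simple and $f_l\eta_l\neq0$. For $u\in N^-$, define $\xi_l(u\i\tB^+)\in V_l$ by requiring that the component of $u\i\eta_l$ in $V_l\eta_l$ be $-\xi_l(u\i\tB^+)\eta_l$. Then
\[
\xi=(\xi_1,\dots,\xi_n):N^-\tB^+/\tB^+\to V_1\times\cdots\times V_n
\]
is a $T$-equivariant morphism defined over $\BR$, and $\xi(E(\zeta))=\zeta$.

\begin{prop}\label{prop:thick}
(1) Let $z\in W\sigma_{l_1}W\cdots\sigma_{l_k}W$ with $l_1<\dots<l_k$. Every point of $R_{e,z}$ has the form $E(\zeta)$, where $\zeta_l\ne0$ if and only if $l\in\{l_1,\dots,l_k\}$.

(2) Let $z=\theta(v,\ul w)$. With $g_l$ as in \S\ref{sec:twistedproduct}\,(a), the map
\[
\oZJ_{v,\ul w}\times(\BC^*)^n\to R_{e,z},\qquad \big((g_lP^+_{J_l})_l,\,t\big)\mapsto E\big((t_l\Ad(g_l)f_l)_l\big)
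\]
is an isomorphism defined over $\BR$.
\end{prop}

\begin{proof}
We have $R_{e,z}=\{u\i\tB^+;\ u\in N^-\cap\tB^+\dot zD^+\}$.

(1) Such an element $u$ lies in $\tP^+\dot\sigma_{l_1}\tP^+\cdots\dot\sigma_{l_k}\tP^+$. Since $\tP^+=G\tB^+$, we have
\[
\tP^+\dot\sigma_l\tP^+\subset G\,\big(y_{\infty_l}(\BC^*)\cup\{\dot\sigma_l\}\big)\,\tP^+ .
\]
So $u=g'_1m_1\cdots g'_km_kb$ with $g'_j\in G$, $b\in\tP^+$ and $m_j\in y_{\infty_{l_j}}(\BC^*)\cup\{\dot\sigma_{l_j}\}$.

Suppose that $m_j=\dot\sigma_l$, where $l=l_j$. The factors to the right of $m_j$ preserve the line $\BC\eta_l$, and those to the left preserve the grading by $\deg_l$. Hence $u\eta_l$ has no component in $\BC\eta_l$. This is impossible for $u\in N^-$.

Thus every $m_j$ lies in $y_{\infty_{l_j}}(\BC^*)$, and $u=\exp\zeta_{l_1}\cdots\exp\zeta_{l_k}\cdot b'$ with all $\zeta_{l_j}\neq0$ and $b'\in\tP^+$. Finally, $b'\in\tP^+\cap N^-=\{1\}$.

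(2) Put $a=a(\ul w)$ and $\zeta_l=t_l\Ad(g_l)f_l$. By Lemma \ref{lem:normal},
\[
\exp\zeta_1\cdots\exp\zeta_n=\Big(\prod_{l=1}^n g_{l-1}\i g_l\,y_{\infty_l}(t_l)\Big)g_n\i\in\tB^+\dot a\tB^+\dot v\i B^- .
\]
Since $a\in\tW^I$, we have $\tB^+\dot a\tB^+=\tB^+\dot aN^+$. As $G$ normalizes $N^+$, the product lies in $\tB^+\dot zD^+$. So the map is a morphism to $R_{e,z}$.

By (1), any point of $R_{e,z}$ is in the image of the corresponding map for some pair $(v',\ul w')$. Then $\theta(v',\ul w')=z$, so $(v',\ul w')=(v,\ul w)$. This proves surjectivity. The inverse morphism is obtained from $\xi$.
\end{proof}

\subsection{Total positivity on $\ZJ$}\label{sec:pos}
On the locus where all $\xi_l$ are nonzero, put $\pr=([\xi_1],\dots,[\xi_n])$. For $z\in Q$, this maps $R_{e,z}$ onto $\oZJ_z$. Let $\omega_l^\vee$ be the fundamental coweight at $\infty_l$, and let $A=\Rp^n$ act on $\tilde\CB$ through $t\mapsto\prod_l\omega_l^\vee(t_l)\i\in T_{>0}$. Then $\xi_l(t\cdot c)=t_l\xi_l(c)$. For $z\in Q$, set
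\[
M_z=\{c\in C_{e,z};\ \|\xi_1(c)\|=\dots=\|\xi_n(c)\|=1\}.
\]
By Lemma \ref{lem:poset}\,(2) and Proposition \ref{prop:thick}\,(1), $M_z$ meets only the cells $Y_{e,z'}$ with $z'\in Q$.

\begin{thm}\label{thm:cells}
Let $z\in Q$. Then $\ZJ_{z,>0}$ is a connected component of $\oZJ_z(\BR)$, and $\ZJ_{z,\ge 0}$ is the union of the $\ZJ_{z',>0}$ with $z'\in Q$, $z'\preceq z$. The map $\pr$ restricts to a semialgebraic homeomorphism $M_z\to\ZJ_{z,\ge 0}$, which sends $M_z\cap Y_{e,z'}$ onto $\ZJ_{z',>0}$.
\end{thm}

\begin{proof}
Put $K_z=\pr(Y_{e,z})$. By Proposition \ref{prop:thick}\,(2), the connected component $Y_{e,z}$ is the product of a component of $\oZJ_z(\BR)$ and a component of $(\BR^*)^n$. So $K_z$ is a component of $\oZJ_z(\BR)$, and the fibers of $Y_{e,z}\to K_z$ are $A$-orbits. We first show that

(a) {\it $M_z$ is compact, and $\pr$ maps it homeomorphically onto $\overline{K_z}=\bigsqcup_{z'\in Q,\,z'\preceq z}K_{z'}$.}

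By Proposition \ref{prop:thick}\,(1), $\xi$ does not vanish on $L_{e,z}$. The action of $\Rp$ in \S\ref{sec:cones} has positive integer weights on each $V_l$, so $\|\xi(t\cdot c)\|\ge t\|\xi(c)\|$ for $t\ge1$. Hence $\xi$ is proper on $C_{e,z}$, and $M_z$ is compact.

For $z'\in Q$ with $z'\preceq z$, each $A$-orbit in $Y_{e,z'}$ meets $M_z$ exactly once. So $\pr$ is a continuous bijection from $M_z$ to the stated union. Since $Y_{e,z}$ is dense in $C_{e,z}$, the set $K_z$ is dense in this union. This proves (a). Next we show that

(b) {\it if $a=a(\ul w)$, then $K_a$ consists of the points \eqref{eq:gen} with $h_l\in U^-_{w_l,>0}$ for all $l$.}

An element of $\tU^-_{a,>0}$ has the form $h=h_1y_{\infty_1}(t_1)\cdots h_ny_{\infty_n}(t_n)$ with $h_l\in U^-_{w_l,>0}$ and $t_l>0$. We have
\[
\pi(h)h\i\tB^+=E\big((t_l\Ad(h_1\cdots h_l)f_l)_l\big).
\]
This point lies in $R_{e,a}$ by Proposition \ref{prop:thick}\,(2), hence in $Y_{e,a}$. It suffices to prove that these points exhaust $Y_{e,a}$.

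For $u\i\tB^+\in R_{e,a}$ with $u\in N^-$, let $\kappa(u\i\tB^+)$ be the unique point of $\tB^+\dot a\tB^+/\tB^+$ over $u\tP^+\in\tG/\tP^+$. Then $\kappa$ is an injective morphism defined over $\BR$. Since $D^+\subset\tB^+U^-$, we can write $u=b\dot ab'u'$ with $b,b'\in\tB^+$ and $u'\in U^-$. Then $\kappa(u\i\tB^+)=u(u')\i\tB^+$. So $\kappa$ takes values in $(\tB^+\dot a\tB^+\cap\tB^-\tB^+)/\tB^+$.

Moreover, $\kappa(\pi(h)h\i\tB^+)=h\tB^+$. Thus the connected set $\kappa(Y_{e,a})$ contains $\tU^-_{a,>0}\tB^+/\tB^+$. The two sets are equal by \S\ref{sec:KM}\,(a), applied to $\tG$. As $\kappa$ is injective, (b) follows.

Now let $K=\bigsqcup_{z\in Q}K_z$. By (a) and \S\ref{sec:twistedproduct}\,(b), $K$ is closed. Any $h\in U^-_{\ge 0}$ is a product $h'h''$ with $h'\in U^-_{w,>0}$ for some $w\in W^{J}$ and $h''\in U^-_{\ge 0}\cap P^+_J$. Applying this for $l=1,\dots,n$ in turn, and absorbing each $h''$ into the next factor, we see from (b) that the set \eqref{eq:gen} equals $\bigcup_{\ul w}K_{a(\ul w)}$. This union is dense in $K$ by (a), because $(v,\ul w)\le(e,\ul w)$. Therefore $K=\ZJ_{\ge 0}$ and $K_z=\ZJ_{z,>0}$.
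\end{proof}

\section{Regularity theorem}

\subsection{Semialgebraic balls}\label{sec:sa}
Write $\BH^d=\BR_{\ge 0}\times\BR^{d-1}$. We use the following two results.

(a) {\it A compact semialgebraic set has a semialgebraic triangulation in which finitely many given closed semialgebraic subsets are subcomplexes} \cite[Theorem 9.2.1]{BCR}.

(b) {\it Compact polyhedra that are semialgebraically homeomorphic are PL homeomorphic} \cite{SY}.

The next lemma is essentially a case of Shiota's uniqueness theorem for compactifications of tame manifolds \cite[Theorem 1]{Sh}. We include the short proof.

\begin{lem}\label{lem:ball}
Let $d\ge1$, and let $M$ be a compact semialgebraic set covered by open subsets that are semialgebraically homeomorphic to $\BH^d$. If $M-\partial M$ is semialgebraically homeomorphic to $\BR^d$, then $M$ is semialgebraically homeomorphic to a closed $d$-ball.
\end{lem}

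\begin{proof}
Every point of $M$ has a neighborhood that is semialgebraically homeomorphic to a $d$-simplex. Choose finitely many of these whose interiors in $M$ cover $M$, and triangulate $M$ so that they are subcomplexes. By (b) they are PL balls, so $M$ is a compact PL manifold with boundary.

Let $\hat M$ be obtained from $M$ by attaching the cone $c\ast\partial M$. A PL collar of $\partial M$ gives a semialgebraic homeomorphism $\hat M-\{c\}\cong M-\partial M\cong\BR^d$. It extends to a semialgebraic homeomorphism $\hat M\cong S^d$ of one-point compactifications. By (b), $\hat M$ is a PL sphere. The star $c\ast\partial M$ of the vertex $c$ is then a PL $d$-ball. By Newman's theorem \cite[Corollary 3.13]{RS}, the closure $M$ of its complement is a PL $d$-ball.
\end{proof}

\subsection{Slices}
In this subsection, $\tG$ and $I$ may be as general as in \S\ref{sec:order}. For $x\preceq y\preceq z$, consider the open subset
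\[
O_{x,y,z}=C_{x,z}\cap\Omega_y=\bigsqcup_{y\preceq z'\preceq z}Y_{x,z'}
\]
of $C_{x,z}$.

\begin{lem}\label{lem:slice}
Let $k=\ell^I(y)-\ell^I(x)$, and let $\Rp^k$ act on $\tilde\CB$ through $k$ cocharacters of $T$. Suppose that $\nu:O_{x,y,z}\to\Rp^k$ is continuous, semialgebraic and equivariant. Then there is a semialgebraic homeomorphism $\nu\i(1)\cong C_{y,z}$ that sends $\nu\i(1)\cap Y_{x,z'}$ onto $Y_{y,z'}$ for all $y\preceq z'\preceq z$.
\end{lem}

\begin{proof}
The existence of $\nu$ shows that $\Rp^k$ acts freely on $Y_{x,y}\cong\BR^k$. By invariance of domain, every orbit is open. So there is only one orbit, and an orbit map $\Rp^k\to Y_{x,y}$ is a semialgebraic homeomorphism. Theorem \ref{thm:BH}\,(3) now gives an equivariant semialgebraic homeomorphism
\[
O_{x,y,z}\cong Y_{x,y}\times C_{y,z}\cong\Rp^k\times C_{y,z},
\]
with the diagonal action on the right. Under it, $Y_{x,z'}$ corresponds to $\Rp^k\times Y_{y,z'}$. The required map $\nu\i(1)\to C_{y,z}$ is $(t,c)\mapsto t\i\cdot c$. Its inverse is $c\mapsto\nu(1,c)\i\cdot(1,c)$.
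\end{proof}

\begin{prop}\label{prop:cone}
Let $x\prec z$ and $k=\ell^I(z)-\ell^I(x)$. Then $L_{x,z}$ is semialgebraically homeomorphic to a closed $(k-1)$-ball. There is a semialgebraic homeomorphism $C_{x,z}\cong\BH^k$ that maps $Y_{x,z}$ onto the open half-space.
\end{prop}

\begin{proof}
We argue by induction on $k$. Let $\nu:C_{x,z}-\{0\}\to\Rp$ be the first coordinate in \S\ref{sec:cones}\,(a), so that $\nu\i(1)=L_{x,z}$. The open sets $L_{x,z}\cap O_{x,y,z}$, for $x\lessdot y\preceq z$, cover $L_{x,z}$. By Lemma \ref{lem:slice}, each is semialgebraically homeomorphic to $C_{y,z}$, with $L_{x,z}\cap Y_{x,z}$ corresponding to $Y_{y,z}$.

If $k=1$, then $L_{x,z}$ is a point. If $k>1$, the induction hypothesis shows that these open sets are copies of $\BH^{k-1}$, and that the interior of the manifold $L_{x,z}$ is $L_{x,z}\cap Y_{x,z}\cong\BR^{k-1}$. By Lemma \ref{lem:ball}, $L_{x,z}$ is a ball.

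In either case, choose a semialgebraic homeomorphism $\phi$ from the unit hemisphere of $\BH^k$ onto $L_{x,z}$. By \S\ref{sec:cones}\,(a), the map $t\omega\mapsto t\cdot\phi(\omega)$, extended by $0\mapsto0$, is the required homeomorphism $\BH^k\to C_{x,z}$.
\end{proof}

\subsection{Regularity theorem}

\begin{thm}\label{thm:regular}
For each $z\in Q$, the space $\ZJ_{z,\ge 0}$ is semialgebraically homeomorphic to a closed ball of dimension $d(z)$, with interior $\ZJ_{z,>0}$. There is a homeomorphism from the order complex of $Q$ onto $\ZJ_{\ge 0}$ that maps the order complex of $\{z'\in Q;\ z'\preceq z\}$ semialgebraically onto $\ZJ_{z,\ge 0}$ for every $z$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:cells}, we may replace $\ZJ_{z,\ge 0}$ by the compact set $M_z$. By Lemma \ref{lem:poset}\,(3), it is covered by the open sets $M_z\cap O_{e,y,z}$, where $y\preceq z$ is a vertex.

For such $y$ we have $\ell^I(y)=n$. Since $Q$ is convex, $\nu=(\|\xi_1\|,\dots,\|\xi_n\|)$ is an $A$-equivariant map $O_{e,y,z}\to A$. Lemma \ref{lem:slice} gives
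\[
M_z\cap O_{e,y,z}\cong C_{y,z},\qquad M_z\cap Y_{e,z}\cong Y_{y,z}.
\]
If $d(z)=0$, then $M_z$ is a point. Otherwise, Proposition \ref{prop:cone} shows that $M_z$ is covered by copies of $\BH^{d(z)}$ and has interior $M_z\cap Y_{e,z}\cong\BR^{d(z)}$. The first statement follows from Lemma \ref{lem:ball}.

We build the homeomorphism in the second statement by induction on $d(z)$. The order complex of $\{z'\in Q;\ z'\preceq z\}$ is the cone over that of $\{z'\in Q;\ z'\prec z\}$. The latter has already been mapped semialgebraically and homeomorphically onto the boundary of the ball $\ZJ_{z,\ge 0}$. We extend the map radially, which preserves both properties. By \S\ref{sec:twistedproduct}\,(b), the topology of $\ZJ_{\ge 0}$ is the weak topology defined by its closed cells, so the resulting bijection is a homeomorphism.
\end{proof}

By \S\ref{sec:sa}\,(b), every semialgebraic triangulation of $\ZJ_{z,\ge 0}$ is a PL ball.

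\section{Shellability}

\subsection{CL-labelings}
Let $P$ be a finite graded poset with least element $\hat0$ and a greatest element. A \emph{chain-edge labeling} assigns an element of a totally ordered set to each cover $x\lessdot x'$ together with a maximal chain of $[\hat0,x]$. It is a \emph{CL-labeling} if the following holds for every interval $[x,x'']$ and every maximal chain of $[\hat0,x]$: exactly one maximal chain of $[x,x'']$ is increasing, and it lexicographically precedes all the others. If $P$ has a CL-labeling, then its order complex is shellable \cite{BW}.

\begin{thm}\label{thm:shell}
For every $z\in Q$, the interval $[\hat0,z]$ of $Q\sqcup\{\hat0\}$ is graded, thin and CL-shellable.
\end{thm}

The interval is graded and thin because it is the augmented face poset of a regular CW complex. Its atoms are the vertices below $z$. The rest of this section constructs the labeling. The symbols $[e,z]$ and $[y,z]$ denote intervals of $(\tW,\preceq)$. For $y\in Q$, the second is also an interval of $Q$, by convexity.

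\subsection{Roots attached to a vertex}

\begin{lem}\label{lem:span}
All maximal chains of an interval of $(\tW,\preceq)$ have labels with the same linear span.
\end{lem}

\begin{proof}
Fix a reflection order. If a maximal chain is not increasing, replace a decreasing piece of length $2$ by the increasing chain with the same ends. By \S\ref{sec:order}\,(b), this process ends at the unique increasing chain. So it suffices to treat an interval $[x,x']$ of length $2$.

Let $\gamma,\gamma'$ be the labels of a chain in it. These roots are linearly independent, and so are their coroots. Hence their span is the image of $s_{\gamma'}s_\gamma-1=x'x\i-1$ acting on the real span of the characters of $T$. This image does not depend on the chain.
\end{proof}

For a vertex $y=\theta(w_1\cdots w_n,\ul w)$, put
\[
\beta_l(y)=w_1\cdots w_l\,\delta_l\qquad(1\le l\le n).
\]
Then $\deg_k\beta_l(y)$ is $1$ if $k=l$ and $0$ otherwise. We have $y=s_{\beta_1(y)}\cdots s_{\beta_n(y)}$, so these roots determine $y$.

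\begin{lem}\label{lem:vertex}
For each $l$, we have $e\lessdot s_{\beta_l(y)}\preceq y$. All labels in $[e,y]$ lie in the span of $\beta_1(y),\dots,\beta_n(y)$.
\end{lem}

\begin{proof}
Write $\beta_l=\beta_l(y)$. For $S\subset\{1,\dots,n\}$, let $r_S$ be the product of the $s_{\beta_l}$, $l\in S$, in increasing order of $l$. Let $l\notin S$, and let $S'$ and $S''$ be the parts of $S$ below and above $l$. Then $r_{S\cup\{l\}}=s_\gamma r_S$ with $\gamma=r_{S'}\beta_l$, and $r_S\i\gamma=r_{S''}\i\beta_l$. Both roots have $\deg_l=1$. By \S\ref{sec:order}\,(a), $r_S\prec r_{S\cup\{l\}}$.

Since $\ell^I(y)=n$, every maximal chain of subsets gives a maximal chain of $[e,y]$. Its labels lie in the span of the $\beta_l$. Now apply Lemma \ref{lem:span}.
\end{proof}

\subsection{A height function}
Fix an injective homomorphism $\varphi$ from the root lattice of $\tG$ to $\BR$. For a vertex $y$, define
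\[
H(y)=\sum_l\varphi(\beta_l(y)),\qquad \varphi_y(\gamma)=\varphi\Big(\gamma-\sum_l\deg_l(\gamma)\,\beta_l(y)\Big).
\]
The kernel of $\varphi_y$ consists of the lattice vectors in the span of the $\beta_l(y)$. For another vertex $y'$, we have $\varphi_y(\beta_l(y'))=\varphi(\beta_l(y')-\beta_l(y))$. Therefore
\begin{equation}\label{eq:height}
H(y')-H(y)=\sum_l\varphi_y(\beta_l(y')),
\end{equation}
and all the terms on the right vanish only if $y'=y$.

Order $\BR^2$ lexicographically. For $\epsilon=\pm1$ and $\gamma\in\tilde\Phi^+$, put
\[
\lambda^\epsilon_y(\gamma)=\frac{1}{\hgt\gamma}\big(\epsilon\varphi_y(\gamma),\,\varphi(\gamma)\big)\in\BR^2,
\]
where $\hgt$ is the height of a root. The map $\lambda_y^\epsilon$ is injective, since distinct positive real roots are not proportional. It sends a positive combination of two roots to a convex combination of their images. So it defines a reflection order.

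\begin{lem}\label{lem:LP}
Let $y\preceq z$ in $Q$, with $y$ a vertex. Suppose that $\epsilon\varphi_y$ is positive on all labels of the $\lambda_y^\epsilon$-increasing maximal chain of $[y,z]$. Then $\epsilon H(y')>\epsilon H(y)$ for every vertex $y'\preceq z$ other than $y$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:vertex}, $\varphi_y$ vanishes on the labels in $[e,y]$. So the increasing chain of $[e,y]$, followed by that of $[y,z]$, is the increasing chain of $[e,z]$. By \S\ref{sec:order}\,(b), its first label is the smallest label of a cover of $e$ in $[e,z]$. Hence $\epsilon\varphi_y\ge0$ on all such labels. By Lemma \ref{lem:vertex}, they include the roots $\beta_l(y')$. The claim follows from \eqref{eq:height}.
\end{proof}

\begin{lem}\label{lem:edge}
Let $y$ be a vertex, and let $y\lessdot z$ be a cover in $Q$ with label $\gamma$. Let $y'$ be the other end of the closed $1$-cell $\ZJ_{z,\ge 0}$. Then $\varphi_y(\gamma)$ is nonzero and has the same sign as $H(y')-H(y)$.
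\end{lem}

\begin{proof}
We have $y'\ne y$ by Theorem \ref{thm:regular}. If $\varphi_y(\gamma)=0$, then $\varphi_y$ vanishes on all labels in $[e,z]$, by Lemmas \ref{lem:span} and \ref{lem:vertex}. In particular it vanishes on every $\beta_l(y')$, which forces $y'=y$. So $\varphi_y(\gamma)\ne0$. Apply Lemma \ref{lem:LP} with $\epsilon$ equal to its sign.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shell}}
Consider a saturated chain $\hat0\lessdot y\lessdot y_1\lessdot y_2\lessdot\cdots$, and let $\gamma_1,\gamma_2,\dots$ be the labels of its covers in $\tW$. We attach to its successive covers the elements
\[
(0,H(y)),\quad\lambda^+_y(\gamma_1),\quad\lambda^+_y(\gamma_2),\quad\dots
\]
of $\BR^2$. This is a chain-edge labeling.

Let $[x,x'']$ be an interval with $x\neq\hat0$. A maximal chain of $[\hat0,x]$ fixes the vertex $y$, and hence a reflection order. So the CL-condition holds for this interval by \S\ref{sec:order}\,(b).

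It remains to treat $[\hat0,z']$ with $d(z')\ge1$. For a maximal chain as above, $\varphi_y(\gamma_1)\neq0$ by Lemma \ref{lem:edge}. So the chain is increasing if and only if its part in $[y,z']$ is $\lambda_y^+$-increasing and $\varphi_y(\gamma_1)>0$. In that case $\varphi_y(\gamma_j)>0$ for all $j$. By Lemma \ref{lem:LP}, $y$ is then the unique vertex below $z'$ at which $H$ is minimal. Thus there is at most one increasing chain. If it exists, it is lexicographically first, by the strict minimality of $H(y)$ and by \S\ref{sec:order}\,(b).

For existence, let $y\preceq z'$ be a vertex at which $H$ is minimal, and take the $\lambda_y^+$-increasing chain of $[y,z']$. Its first label satisfies $\varphi_y(\gamma_1)>0$ by Lemma \ref{lem:edge}. Adding $\hat0$ at the bottom gives an increasing maximal chain of $[\hat0,z']$. This proves Theorem \ref{thm:shell}, and completes the proof of Theorem \ref{thm:main}. \qed

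\section{Applications}

\subsection{Parameterizations}

\begin{cor}
For $q\in Q^{\bJ}$, the projection $p$ maps $\CZ_{q,>0}$ isomorphically onto $\ZJ_{q,>0}$.
\end{cor}

\begin{proof}
The map $p:\oZ_q\to\oZJ_q$ is an isomorphism over $\BR$, and $p(\CZ_{\ge 0})\subset\ZJ_{\ge 0}$. Both cells are connected components by Theorem \ref{thm:cells}.
\end{proof}

So the parameterization by positive subexpressions in \cite[Theorem 3.4]{BH22} applies to every cell of $\ZJ_{\ge 0}$.

\subsection{Stochastic matrices}
A real matrix is totally nonnegative if all its minors are nonnegative.

\begin{cor}
The set $S_{k,n}$ of totally nonnegative $k\times n$ matrices with all column sums equal to $1$ is semialgebraically homeomorphic to a closed ball of dimension $n(k-1)$.
\end{cor}

\begin{proof}
Take $G=GL_k$ and $\CP_{J_l}=\BP^{k-1}$ for all $l$, with base point $[e_1]$. Taking columns embeds the compact set $S_{k,n}$ in $\ZJ$. We show by induction on $n$ that the image is $\ZJ_{\ge 0}$.

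The matrix with columns $h_1e_1,\,h_1h_2e_1,\dots$ equals $h_1[e_1\,|\,X']$, where $X'$ is formed in the same way from $h_2,\dots,h_n$. It is totally nonnegative by induction and the Cauchy-Binet formula. So the image contains $\ZJ_{\ge 0}$.

Conversely, let $X\in S_{k,n}$. Multiplying on the left by totally positive matrices close to the identity and rescaling the columns, we may assume that the first column of $X$ is positive. Whitney's reduction theorem \cite{Wh} allows us to clear this column from the bottom up while preserving total nonnegativity. This gives $X=h[ce_1\,|\,X']$ with $h\in U^-_{\ge 0}$, $c>0$, and $X'$ totally nonnegative with nonzero columns. By induction, $X'$ represents a limit of points \eqref{eq:gen} with $n-1$ factors. Hence $X$ represents a point of $\ZJ_{\ge 0}$. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
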